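\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Proj}{{\mathbb P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\QR}{QR}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title[Hecke traces and Reed-Solomon codes]
{A short proof of the Kaplan-Petrow theorem on Hecke traces and Reed-Solomon codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaplan and Petrow that expresses the
quadratic residue weight enumerator of the projective Reed-Solomon code of
dimension $q-4$ through traces of Hecke operators of levels $1$, $2$ and $4$.
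The proof covers every odd prime power $q$ and retains all three of their bounds
on the weights. It relies on the Eichler-Selberg trace formula and on the
description of ordinary elliptic curves by lattices, but it needs no formula for
class numbers and no count of supersingular curves. The bounds on the weights
come from the degree of a single polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to explain, with little computation, why cusp forms
of levels $1$, $2$ and $4$ govern the distribution of squares and non-squares in
the words of a Reed-Solomon code. This was discovered by Kaplan and Petrow
\cite{KP}. Hecke traces had appeared earlier in the weight distributions of
Melas and Zetterberg codes \cite{SV}.

The proof in \cite{KP} first determines the whole enumerator of the dual code
from the class number formulas of Deuring, Waterhouse and Schoof. It then
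applies three moment formulas for elliptic curves. One is due to Birch
\cite{Birch} and Ihara \cite{Ihara}, one extends work of Ahlgren \cite{Ahlgren},
and one is obtained by a $2$-adic case analysis of the trace formula. The weight
bound in level $4$ finally results from a cancellation between two Laurent
series. The moment formulas were later generalized in \cite{KP2}, again by means
of class numbers. They can also be deduced from Deligne's $\ell$-adic
Eichler-Shimura theory and the Grothendieck-Lefschetz formula; see
\cite[Theorem 2.1]{BdV}. We do not quote any of these moment formulas.

\subsection{The codes and their enumerators}

Let $q=p^v$ with $p$ an odd prime. We identify a binary form of degree $h$ over
$\F_q$ with a polynomial $f(x)$ of degree at most $h$, and write $f(\infty)$ for
the coefficient of $x^h$. The vectors $(f(P))_{P\in\Proj^1(\F_q)}$ make up the
\emph{projective Reed-Solomon code} $C_{1,h}\subset\F_q^{q+1}$.

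The $q+1$ values of a form of degree $q-1$ add up to zero, as one checks on
monomials. Hence $C_{1,q-5}$ is orthogonal to $C_{1,4}$, and comparing
dimensions gives $C_{1,q-5}=C_{1,4}^\perp$. (For $q=3$ we read $C_{1,q-5}$ as
the zero code.) Let $A_{q+1-j-k,j,k}$ count the words of $C_{1,q-5}$ in which
exactly $j$ entries are non-zero squares and exactly $k$ are non-squares. The
\emph{quadratic residue weight enumerator} is
\[
\QR_{C_{1,q-5}}(X,Y,Z)=\sum_{j,k\ge0}A_{q+1-j-k,j,k}\,X^{q+1-j-k}Y^jZ^k .
\]

\subsection{Main result}

Fix $v\ge1$ and let $p$ vary over the odd primes. Let $M_v$ be the ring of
functions $p^v\mapsto g(p)$ with $g\in\Q[x]$. Write $\tr_{\Gamma_0(N),\kappa}T_n$
for the trace of $T_n$ on the cusp forms of weight $\kappa$ for $\Gamma_0(N)$.
Let $M_{v,R}(N)$ be the $M_v$-module spanned by the functions
\[
\tr_{\Gamma_0(N),\kappa}T_q,\qquad \tr_{\Gamma_0(N),\kappa}T_{q/p^2}
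\qquad(\kappa\text{ even},\ 2\le\kappa\le 2R+2).
\]
Here and throughout, \emph{terms involving $q/p^2$ are omitted when $v\le2$}.

\begin{thm}[Kaplan-Petrow {\cite[Theorem 2]{KP}}]\label{main}
Fix $v\ge1$, $j,k\ge0$ and $\epsilon\in\{\pm1\}$. There is a function
\[
h\in M_v+M_{v,\lfloor\frac{j+k}{2}\rfloor}(1)
+M_{v,\lfloor\frac{j+k-2}{2}\rfloor}(2)
+M_{v,\lfloor\frac{j+k-3}{2}\rfloor}(4)
\]
with $A_{q+1-j-k,j,k}=h(q)$ whenever $q=p^v\equiv\epsilon\pmod4$.
\end{thm}

Two observations shorten the proof. The first is that $A_{q+1-j-k,j,k}$ is the
average over binary quartics of a polynomial of total degree at most $j+k$ in the
number $r$ of rational roots and the Frobenius trace $t$. Marking one, two or
three roots leads to level $1$, $2$ or $4$, and each marked root uses up one unit
of degree. This gives the three weight bounds at once.

The second is that supersingular curves need not be counted. Their traces are
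zeros of an explicit polynomial $W(t)$ of small degree. We divide $t^{2R}$ by
$W$. The multiple of $W$ does not see these curves, and the remainder has such
small degree that its average follows from the independence of any five values
of a quartic.

\medskip\noindent Remarks:
\begin{enumerate}
\item Beyond textbook facts we quote two classical results, both stated in
Section \ref{trace}: the Eichler-Selberg trace formula, and Deuring's theory of
ordinary elliptic curves in the form given by Deligne.
\item The MacWilliams step and the treatment of singular quartics follow
\cite{KP}. Lemma \ref{cubic} replaces their Riemann-Roch argument by Euler's
cubic resolvent. The combination $T_q-p^{\kappa-1}T_{q/p^2}$ goes back to Ihara
\cite{Ihara}. The identity in Lemma \ref{tree} is a known consequence of the
class number formula for orders; our proof uses the familiar tree of $p$-adic
lattices.
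\item Lemma \ref{easy}(2) is in the spirit of the power moment identities of
Pless \cite{Pless}. Recovering a few missing point counts from the low-weight
part of a dual code is an idea of Elkies that is developed in Kaplan's thesis
\cite{Kaplan}.
\end{enumerate}

\section{Weight enumerators and binary quartics}

In this section we relate moments of binary quartics first to elliptic curves
and then to the code. Let $\chi$ be the quadratic character of $\F_q$, with
$\chi(0)=0$, and write $(x)_m=x(x-1)\cdots(x-m+1)$, with $(x)_0=1$. For a binary
quartic form $f$ over $\F_q$ put
\[
r(f)=\#\{P\in\Proj^1(\F_q):f(P)=0\},\qquad
t(f)=-\sum_{P\in\Proj^1(\F_q)}\chi(f(P)).
\]
Both are invariant under invertible linear substitutions, and
$t(df)=\chi(d)t(f)$ for $d\in\F_q^*$. For $m,R\ge0$ define
\[
S_{m,R}=\sum_{f\text{ squarefree}}(r(f))_m\,t(f)^{2R}.
\]
A \emph{polynomial in $q$} always has rational coefficients independent of $q$.

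\subsection{Moments of quartics}

\begin{lemma}\label{easy}
Fix $m,R\ge0$.
\begin{enumerate}
\item The sum of $(r(f))_m\,t(f)^{2R}$ over the quartic forms that are not
squarefree is a polynomial in $q$.
\item If $m+2R\le5$, then $S_{m,R}$ is a polynomial in $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f$ is a constant times a square, including $f=0$, then $t^2=(q+1-r)^2$.
Otherwise $f=\ell^2g$ with $\ell$ linear and $g$ a squarefree quadratic form. The
smooth conic $y^2=g$ has $q+1$ points, so $\sum_P\chi(g(P))=0$. Thus $t^2=0$ if
$\ell\mid g$ and $t^2=1$ if not. In all cases $r$ and $t^2$ are polynomials in
$q$ determined by the degrees and multiplicities of the irreducible factors of
$f$. The number of forms with given degrees and multiplicities is also a
polynomial in $q$.

(2) By (1) we may sum over all $q^5$ forms. Expand $(r)_mt^{2R}$ as a sum over
$(m+2R)$-tuples of points whose first $m$ entries are distinct, and group the
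tuples according to which entries coincide. A pattern with $s\le5$ distinct
points occurs $(q+1)_s$ times. Any values at these points are taken by exactly
$q^{5-s}$ forms. The sum over $f$ is therefore $q^{5-s}$ times a product of $s$
sums over $\F_q$, each equal to $0$, $1$ or $q-1$ according to the pattern.
\end{proof}

For an elliptic curve $E/\F_q$ let $e(E)$ be the number of rational points of
order $2$. For $i\in\{0,1,2\}$ and $t\in\Z$ set
\[
\nu_i(t)=\sum_{\#E(\F_q)=q+1-t}\frac{(e(E))_i}{|\Aut_{\F_q}(E)|},
\]
where $E$ runs over $\F_q$-isomorphism classes.

\begin{lemma}\label{cubic}
Let $0\le m\le3$ and $i=\max(m-1,0)$. Then
\[
S_{m,R}=q(q-1)^2(q+1)\sum_t\nu_i(t)\,t^{2R}.
\]
\end{lemma}

\begin{proof}
Let $g$ run over the monic squarefree cubics, viewed as quartic forms vanishing
at $\infty$. The elliptic curve $y^2=g(z)$ has $q+1-t(g)$ rational points, of
which $r(g)-1$ have order $2$. Every $E$ has such a model, and the isomorphisms
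between these models are the $q(q-1)$ substitutions
$(z,y)\mapsto(u^2z+s,u^3y)$. So $E$ arises from $q(q-1)/|\Aut_{\F_q}(E)|$ cubics,
and it suffices to prove
\begin{equation}\label{tocubic}
S_{m,R}=(q+1)(q-1)\sum_g(r(g)-1)_i\,t(g)^{2R}.
\end{equation}
For $m\ge1$ we have $(r)_m=r\cdot(r-1)_i$. Regard the factor $r$ as the choice of
a root. By invariance all $q+1$ positions of this root contribute equally, and
the squarefree forms vanishing at $\infty$ are the $dg$ with $d\in\F_q^*$. This
gives \eqref{tocubic}.

Let $m=0$. The forms vanishing at $\infty$ contribute $(q-1)\sum_gt(g)^{2R}$. By
scaling and translation, the others contribute $q(q-1)$ times the sum of
$t(f)^{2R}$ over monic squarefree quartics without $x^3$ term. We must show that
this last sum equals $\sum_gt(g)^{2R}$.

A monic quartic $f$ without $x^3$ term determines unique $a,b,c\in\F_q$, and a
resolvent cubic $g$, by
\[
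f=(x^2-a)^2+8bx-4c,\qquad g=z^3+az^2+cz+b^2 .
\]
We have $\disc f=2^{12}\disc g$, so $f$ is squarefree exactly when $g$ is. In
that case count the solutions $(x,z)\in\F_q^2$ of
\[
zx^2+2bx=z^2+az+c .
\]
As an equation in $z$ this has discriminant $f(x)$, so there are $q-1-t(f)$
solutions. As an equation in $x$ it has discriminant $4g(z)$ for $z\ne0$, and it
has $\chi(b^2)=\chi(g(0))$ solutions for $z=0$, because $(b,c)\ne(0,0)$. So there
are $q-1-t(g)$ solutions, and $t(f)=t(g)$.

Each $g$ is the resolvent of $1+\chi(g(0))$ quartics. Finally
$\sum_g\chi(g(0))\,t(g)^{2R}=0$, since for a non-square $d$ the permutation
$g(z)\mapsto d^3g(z/d)$ changes the signs of both $\chi(g(0))$ and $t(g)$.
\end{proof}

\subsection{The MacWilliams transform}

\begin{prop}\label{mac}
Fix $j,k$ and $\epsilon$. There are polynomials $c,c_{m,R}\in\Q[x]$ such that,
for all prime powers $q\equiv\epsilon\pmod4$,
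\[
q^5A_{q+1-j-k,j,k}=c(q)+\sum_{m+2R\le j+k}c_{m,R}(q)\,q^{m+R}S_{m,R}.
\]
\end{prop}

\begin{proof}
Let $\psi$ be a non-trivial additive character of $\F_q$. The Gauss sum
$G=\sum_x\chi(x)\psi(x)$ satisfies $G^2=\epsilon q$. Put $u=(Y+Z)/2$ and
$w=(Y-Z)/2$, and let $\omega(0)=1$ and $\omega(x)=u+w\chi(x)$ for $x\ne0$. Then
\[
\widehat\omega(y)=\sum_{x\in\F_q}\omega(x)\psi(xy)=B_{\chi(y)},
\qquad B_0=1-u+qu,\quad B_{\pm1}=1-u\pm Gw .
\]
The indicator function of $C_{1,4}^\perp$ is
$(x_P)\mapsto q^{-5}\sum_f\psi(\sum_Px_Pf(P))$, where $f$ runs over all quartic
forms. Multiplying by $\prod_P\omega(x_P)$ and summing over $\F_q^{q+1}$ gives
\begin{align*}
q^5\QR_{C_{1,q-5}}(1,Y,Z)
&=\sum_f B_0^{\,r}\,B_1^{(q+1-r-t)/2}\,B_{-1}^{(q+1-r+t)/2}\\
&=\sum_f\exp(\lambda_0+qr\lambda_1+Gt\lambda_2),
\end{align*}
where $r=r(f)$, $t=t(f)$ and
\[
\lambda_0=\frac{q+1}{2}\log(B_1B_{-1}),\quad
\lambda_1=\frac1{2q}\log\frac{B_0^2}{B_1B_{-1}},\quad
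\lambda_2=\frac1{2G}\log\frac{B_{-1}}{B_1}.
\]
These are formal power series in $Y,Z$ without constant term, and their
coefficients are polynomials in $q$. Indeed $B_1B_{-1}=(1-u)^2-\epsilon qw^2$,
the second logarithm vanishes on setting $q=0$, and the third is odd in $G$.

The coefficient of $Y^jZ^k$ in the exponential is therefore a
$\Q[q]$-combination of the $(qr)^a(Gt)^b$ with $a+b\le j+k$. The terms with $b$
odd sum to zero, as we see by multiplying $f$ by a non-square. We have
$(Gt)^{2R}=(\epsilon q)^Rt^{2R}$, and $(qr)^a$ is a $\Z[q]$-combination of the
$q^m(r)_m$ with $m\le a$. Now sum over $f$, using Lemma \ref{easy}(1) for the
forms that are not squarefree.
\end{proof}

\section{Moments of point counts over $\F_q$}

Modular forms enter through the following statement, whose proof occupies
Section \ref{trace}.

\begin{thm}\label{moments}
Fix $m,R\ge0$. Let $N=1$ if $m\le1$, let $N=2$ if $m=2$, and let $N=4$ if
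$m\ge3$. As a function of $q=p^v$,
\[
S_{m,R}\in M_v+q\,M_{v,R}(N).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{moments} implies
\[
q^{m+R}S_{m,R}\in M_v+q^5M_{v,R}(N).
\]
This is clear for $m+R\ge4$. For $m+R\le3$ we have $M_{v,R}(N)=0$, as there are
no non-zero cusp forms of weight at most $8$ in level $1$, or of weight at most
$4$ in levels $2$ and $4$.

In Proposition \ref{mac} we have $R\le\lfloor(j+k-m)/2\rfloor$. Hence
\[
A_{q+1-j-k,j,k}=\frac{g(p)}{p^{5v}}+h(q)\qquad\text{for }q\equiv\epsilon\pmod4,
\]
with $g\in\Q[x]$ and $h$ in the module of Theorem \ref{main}. After moving a
polynomial into $h$ we may assume $\deg g<5v$.

If no prime has $p^v\equiv\epsilon\pmod4$ there is nothing to prove. Otherwise
infinitely many do. Since $A_{q+1-j-k,j,k}$ and the Hecke traces are integers,
$g(p)/p^{5v}$ has bounded denominator along these primes. It also tends to $0$,
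so it vanishes for infinitely many $p$. Thus $g=0$.
\end{proof}

\section{The trace formula and the proof of Theorem \ref{moments}}\label{trace}

Both ordinary elliptic curves and Hecke traces can be described by lattices. For
integers $t,n$ with $t^2<4n$, a \emph{pair of type $(t,n)$} is a free $\Z$-module
$L$ of rank $2$ together with an endomorphism $F$ of trace $t$ and determinant
$n$. There are finitely many isomorphism classes of such pairs, each with a
finite automorphism group. Let $e(L,F)$ be the number of non-zero vectors of
$L/2L$ fixed by $F$, and put
\[
\Lambda_i(t,n)=\sum_{(L,F)\text{ of type }(t,n)}\frac{(e(L,F))_i}{|\Aut(L,F)|},
\]
summed over isomorphism classes. We set $\Lambda_i(t,n)=0$ if $t\notin\Z$ or
$t^2\ge4n$.

\begin{thm}[Deuring \cite{Deuring}, Deligne \cite{Deligne}]\label{ordinary}
Let $t^2<4q$ and $p\nmid t$. The category of elliptic curves $E/\F_q$ with
$q+1-t$ points is equivalent to the category of pairs $(L,F)$ of type $(t,q)$.
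The equivalence identifies $E(\overline{\F}_q)[2]$ and its Frobenius with $L/2L$
and $F$. In particular $\nu_i(t)=\Lambda_i(t,q)$.
\end{thm}

This is the case of dimension one of Deligne's theorem. The module $L$ is the
first homology of the canonical lift of $E$, and $L\otimes\Z_2$ is the $2$-adic
Tate module.

Define $U_d(t,n)$ by $(1-tx+nx^2)^{-1}=\sum_dU_d(t,n)x^d$. Then $U_{2s}$ is a
monic polynomial of degree $s$ in $t^2$ over $\Z[n]$, and
$U_d(pt,p^2n)=p^dU_d(t,n)$.

\begin{thm}[Eichler-Selberg]\label{ES}
For odd $n\ge1$, even $\kappa\ge2$ and $i\in\{0,1,2\}$,
\begin{align*}
\tr_{\Gamma_0(2^i),\kappa}T_n={}&-\sum_t\Lambda_i(t,n)\,U_{\kappa-2}(t,n)
+\frac{(3)_i(\kappa-1)}{12}\,n^{\kappa/2-1}\mathbf 1_{n\text{ a square}}\\
&-\frac{i+1}{2}\sum_{d\mid n}\min(d,n/d)^{\kappa-1}
+\mathbf 1_{\kappa=2}\sum_{d\mid n}d .
\end{align*}
\end{thm}

This is the trace formula written as a sum over conjugacy classes
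\cite[Theorem 2]{Popa}, with the last three terms as in \cite[Theorem 3]{Popa}.
To match the notation, let $\Gamma$ and $\Sigma$ consist of the integer matrices
of determinant $1$ and $n$, respectively, that fix the first $i$ standard basis
vectors modulo $2$. They define $T_n$ on $\Gamma_0(2^i)$, after conjugation by
$\operatorname{diag}(2,1)$ when $i=2$. The formula weights an elliptic matrix $F$
by the number of cosets $\Gamma\gamma\subset\SL_2(\Z)$ with
$\gamma F\gamma^{-1}\in\Sigma$. The cosets correspond to $i$-tuples of distinct
non-zero vectors of $\F_2^2$, so this number is $(e(\Z^2,F))_i$. The usual factor
$\frac12$ is absent because our pairs are conjugacy classes under $\GL_2(\Z)$,
each of which splits into two under $\SL_2(\Z)$.

For $n=q$ and $n=q/p^2$ the last three terms lie in $M_v$, and this is all we
need to know about them. Setting
\[
\Lambda_i^*(t)=\Lambda_i(t,q)-p\,\Lambda_i(t/p,q/p^2),
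\]
we obtain, modulo $M_v$,
\begin{equation}\label{star}
\sum_t\Lambda_i^*(t)\,U_{\kappa-2}(t,q)\equiv
-\tr_{\Gamma_0(2^i),\kappa}T_q+p^{\kappa-1}\tr_{\Gamma_0(2^i),\kappa}T_{q/p^2}.
\end{equation}

\begin{lemma}\label{tree}
If $p\mid t$ and $q\nmid t^2$, then $\Lambda_i^*(t)=0$.
\end{lemma}

\begin{proof}
We may assume $t^2<4q$. The hypothesis says that $0<\ord_pt<v/2$, so $v\ge3$. Fix
an endomorphism $F$ of $\Q^2$ with characteristic polynomial $X^2-tX+q$, and let
$K$ be the field $\Q[F]$. The classes of pairs of type $(t,q)$ are the
$K^*$-orbits of $F$-stable lattices in $\Q^2$, and their automorphism groups are
the stabilizers. The same holds for type $(t/p,q/p^2)$ with $F/p$ in place of
$F$.

By the Newton polygon, $F$ has distinct eigenvalues $\alpha,\beta\in p\Z_p$. Let
$D\subset\Q_p^2$ be the eigenline of $\alpha$. Given any lattice $L\subset\Q^2$,
choose a basis $x,y$ of $L_p=L\otimes\Z_p$ with $x\in D$. Let $L'$ be the lattice
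that contains $L$ with index $p$ and has
\[
L'_p=L_p+p^{-1}(L_p\cap D)=\Z_p\,(x/p)+\Z_p\,y .
\]
The map $L\mapsto L'$ commutes with $K^*$. Every lattice $L'$ has exactly $p$
preimages, namely all of its $p+1$ sublattices of index $p$ except the one whose
completion contains $L'_p\cap D$.

Write $Fy=bx+\beta y$, so that $(F/p)y=b(x/p)+(\beta/p)y$. Then $L_p$ is
$F$-stable if and only if $b\in\Z_p$, which holds if and only if $L'_p$ is
$F/p$-stable. At all other primes the two lattices agree and $p$ is a unit. Hence
$L$ is $F$-stable exactly when $L'$ is $F/p$-stable, and then $e(L,F)=e(L',F/p)$
because $p$ is odd.

The classes of pairs lying over $(L',F/p)$ are the orbits of $\Aut(L',F/p)$ on
the $p$ preimages of $L'$. Their weights $1/|\Aut(L,F)|$ therefore add up to
$p/|\Aut(L',F/p)|$. Thus $\Lambda_i(t,q)=p\,\Lambda_i(t/p,q/p^2)$.
\end{proof}

Only a few values of $t$ are now unaccounted for, and we annihilate them. Let
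$\delta=1$ if $v$ is even and $\delta=3$ if $v$ is odd, and put
\[
W_0(t)=t^2(t^2-4q)(t^2-\delta q),\qquad W_1(t)=W_2(t)=t^2(t^2-4q).
\]

\begin{lemma}\label{kill}
For $i\in\{0,1,2\}$ and all $t\in\Z$ we have
$W_i(t)\,\nu_i(t)=W_i(t)\,\Lambda_i^*(t)$.
\end{lemma}

\begin{proof}
Both sides vanish if $t^2\ge4q$, by Hasse's bound and the choice of $W_i$. Let
$t^2<4q$. If $p\nmid t$, apply Theorem \ref{ordinary}.

Suppose that $p\mid t$ and $q\nmid t^2$. Then $\Lambda_i^*(t)=0$ by Lemma
\ref{tree}. A curve of trace $t$ would be supersingular, so its endomorphism
$[q]$ would be purely inseparable of degree $q^2$. Its Frobenius $\pi$ would then
satisfy $\pi^2=q\zeta$ for an automorphism $\zeta$, and taking traces would give
$q\mid t^2-2q$. Hence $\nu_i(t)=0$ as well.

Finally suppose that $q\mid t^2$. Since $2q$ is not a square, and $q$ or $3q$ can
be a square only for $v$ even or odd respectively, we have $t=0$ or
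$t^2=\delta q$. So $W_i(t)=0$ unless $i\ge1$ and $t^2=\delta q$. In that case $t$
is odd, so $\#E(\F_q)$ and $\det(F-1)$ are odd for every curve and pair involved.
All of them have $e=0$, and $\nu_i(t)=\Lambda_i^*(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
A squarefree quartic has $r\in\{0,1,2,4\}$. Hence $S_{4,R}=S_{3,R}$, and
$S_{m,R}=0$ for $m\ge5$. So let $m\le3$ and $i=\max(m-1,0)$, which makes $N=2^i$.
Divide with remainder in $\Z[q][t^2]$:
\[
t^{2R}=W_i(t)Q(t)+\rho(t),\qquad
W_i(t)Q(t)=\sum_{s=0}^Rb_s(q)\,U_{2s}(t,q),\quad b_s\in\Z[x].
\]
By Lemmas \ref{cubic} and \ref{kill},
\[
S_{m,R}=q(q-1)^2(q+1)\Bigl(\sum_{s=0}^Rb_s(q)\sum_t\Lambda_i^*(t)\,U_{2s}(t,q)
+\sum_t\nu_i(t)\rho(t)\Bigr).
\]
The first part lies in $M_v+qM_{v,R}(N)$ by \eqref{star}. By Lemma \ref{cubic},
the second part is a $\Z[q]$-combination of the $S_{m,R'}$ with
$2R'<\deg_tW_i$. This means $R'\le2$ if $m\le1$, and $R'\le1$ if $m=2,3$. In both
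cases $m+2R'\le5$, so the second part lies in $M_v$ by Lemma \ref{easy}(2).
\end{proof}

\begin{example}
Take $q=p$ and $j+k=7$. The only moment in Proposition \ref{mac} that involves a
non-zero cusp form is $S_{3,2}$. Since $\lambda_1=u+\cdots$ and
$\lambda_2=-w+\cdots$, the constant $c_{3,2}$ is the coefficient of $Y^jZ^k$ in
$u^3w^4/(3!\,4!)$. Up to polynomials in $q$, the coefficient of $X^{q-6}$ in
$\QR_{C_{1,q-5}}(X,Y,Z)$ is therefore
\[
-\frac{q(q-1)^2(q+1)}{18432}\,(Y+Z)^3(Y-Z)^4\,\tr_{\Gamma_0(4),6}T_q .
\]
This agrees with all of the trace terms in Examples 1 and 2 of \cite{KP}.
\end{example}

\end{document}
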